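\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{frontmatter}

\title{Bumblebee cosmology: The exact adiabatic mode and an exclusion for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive vector field coupled to the Ricci tensor and the Ricci scalar admits a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) solution whose expansion does not depend on matter. Xu et al.\ rejected this model because their numerical cosmic microwave background (CMB) spectra have too much power at low multipoles. First, we solve the scalar perturbation equations of its early era exactly, for all wave numbers and general couplings, by ${}_2F_3$ hypergeometric functions. The reported excess turns out to belong to an isocurvature initial condition. The adiabatic mode keeps the usual Sachs-Wolfe cancellation, and in an explicit example its plateau lies well below the acoustic amplitude. Second, we prove an exclusion that makes no use of initial conditions for the perturbations. It holds for all couplings, either sign of the mass term, any spatial curvature and any amount of dark matter. A solution that accelerates today and has the observed acoustic scale would separate GW170817 from its gamma-ray burst by more than a month. For the usual sign of the mass term, its gravitons are also ghosts at early times.
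\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The temperature anisotropy of the cosmic microwave background (CMB) is among the sharpest tests available for alternatives to dark energy \cite{Planck}. A predicted spectrum, however, depends on the primordial perturbations as well as on the action. When a theory has extra fields, a disagreement with the data may rule out one initial condition and leave the theory standing. We examine this question in the bumblebee theory with a mass term,
\begin{equation}
S=\int d{\cal V}\left[\frac{R+\xi_1B^\mu B^\nu R_{\mu\nu}+\xi_2B^\mu B_\mu R}{2\kappa}-\frac14B^{\mu\nu}B_{\mu\nu}-V_1B^\mu B_\mu\right].
\label{action}
\end{equation}
Here $d{\cal V}$ is the invariant volume element, $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, and $\kappa=8\pi$ in geometrized units. Matter and radiation couple minimally to the metric, and there is no bare cosmological constant.

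The massless theory goes back to Hellings and Nordtvedt \cite{HN}, and Kosteleck\'y added a potential in order to study Lorentz violation \cite{Kostelecky}. Xu, Xu, Andersson, Amaro Seoane and Shao \cite{Xu} found that Eq.~(\ref{action}) has an accelerating Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) solution whose expansion rate is independent of matter. It fits distance-redshift data well \cite{Zhu}. They computed its CMB spectrum numerically, for $V_1>0$, flat space and sample couplings. They found an excess at $l\lesssim100$, which they regarded as unavoidable.

Other work has concerned stability. De Felice and Hell \cite{DH} derived the no-ghost conditions and the propagation speeds without matter, and found a scalar mode of zero speed. An added operator can lift this mode \cite{DEHN}. Van de Bruck et al.\ \cite{Bruck} showed that removing the extra scalar leaves a strongly coupled theory. Lai et al.\ \cite{Lai} included a fluid and used the speed of gravitational waves to bound a vector of constant norm; see also Refs.~\cite{Nilsson,Lai2}. Such bounds are a standard test of vector dark energy \cite{Baker}. They constrain only the product of $\xi_1$ and the squared field, so they do not by themselves exclude the solution of Ref.~\cite{Xu}, in which both factors are adjustable.

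In this work we solve the early-time scalar perturbations of that solution exactly. We find that the spectra of Ref.~\cite{Xu} describe an isocurvature mode, and that the cause of their excess is absent from the adiabatic mode. The published argument therefore leaves the model open. We then close it with an analytic exclusion valid for all parameters and all primordial perturbations. The derivations are in the appendices, and every number quoted as a result is an evaluation of a closed formula.

\section{The vector field on the FLRW solution}
\label{sec:flrw}

Let $a$ be the scale factor, $\eta$ the conformal time and ${\cal K}_0$ the spatial curvature. The vector has only the conformal-time component $b_\eta$. Dots denote cosmic-time derivatives, $H=\dot a/a$, and $D=d/d\ln a$. For $\sigma:=\xi_1+2\xi_2\ne0$ we define
\begin{equation}
\alpha=-\frac{4\xi_2}{\sigma},\qquad g=-\frac\alpha4,\qquad f=1-g,\qquad s=f-g=\frac{\xi_1}{\sigma},\qquad \lambda=\frac{\kappa V_1}{\sigma},
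\end{equation}
and
\begin{equation}
u=\frac{\sigma b_\eta^2}{a^2},\qquad F=1-fu,\qquad G=1-gu .
\end{equation}
For a real field $u$ has the sign of $\sigma$. Gravitational waves have kinetic coefficient $F$ and speed
\begin{equation}
c_T^2=\frac GF=1+\frac{su}{F},
\label{cT}
\end{equation}
as found in Ref.~\cite{DH} and as seen from Eq.~(\ref{adm}) below.

On the branch $b_\eta\neq0$ the background equations of Ref.~\cite{Xu} are
\begin{align}
3FH^2-\tfrac32H\dot u+\lambda u+3G{\cal K}_0/a^2&=\kappa\epsilon,
\label{fried}\\
3\sigma\,\ddot a/a+6\xi_2\left(H^2+{\cal K}_0/a^2\right)&=2\kappa V_1,
\label{vec}
\end{align}
where $\kappa\epsilon=3H_0^2(\Omega_ma^{-3}+\Omega_ra^{-4})$. For $\alpha\ne2$ the second equation gives their expansion law
\begin{equation}
E^2:=\frac{H^2}{H_0^2}=\Omega_V+\Omega_\alpha a^{\alpha-2}+\Omega_Ka^{-2},\qquad \lambda=\tfrac32(1+2g)H_0^2\Omega_V ,
\label{E}
\end{equation}
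with $\Omega_K=-{\cal K}_0/H_0^2$ and $\Omega_V+\Omega_\alpha+\Omega_K=1$.

Equation~(\ref{fried}) was integrated numerically in Ref.~\cite{Xu}, but it reduces to a quadrature. Differentiating Eq.~(\ref{E}) gives $DE^2=-(2+4g)(E^2-\Omega_V)+4g\Omega_Ka^{-2}$. With this identity Eq.~(\ref{fried}) becomes
\begin{equation}
Du=(D\ln E-1-\alpha)\,u+\frac{2\Sigma}{E^2},\qquad
\Sigma:=\Omega_V+\Omega_\alpha a^{\alpha-2}-\Omega_ma^{-3}-\Omega_ra^{-4},
\label{Du}
\end{equation}
so that
\begin{equation}
u=Ea^{-1-\alpha}\,w,\qquad \frac{dw}{da}=\frac{2a^\alpha\Sigma}{E^3}.
\label{w}
\end{equation}

For $-4<\alpha<0$ and $\Omega_\alpha>0$, $w$ tends to a constant $w_0$ as $a\to0$. If $w_0\neq0$, then $|u|\propto a^{-2f}$ is large at early times. This is the regime of Ref.~\cite{Xu}, whose integration constant is $D_1^2=w_0\sqrt{\Omega_\alpha}/\sigma$. By the \emph{early era} we mean the limit in which we drop
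\begin{equation}
1/u,\qquad \kappa\epsilon/(uH^2),\qquad \Omega_V/E^2 .
\label{small}
\end{equation}
All three vanish as $a\to0$. For $\alpha\approx-1$, $\Omega_\alpha\approx0.3$ and $|w_0|\sim1$, they are at most of order $10^{-4}$ at recombination. In this era matter and radiation are test fluids, and $aH=1/(2g\eta)$.

\section{CMB temperature anisotropy from the adiabatic mode}
\label{sec:cmb}

In this section ${\cal K}_0=0$. We use time slices orthogonal to $B_\mu$, with lapse $1+\nu$, shift $\partial_i(\beta/H)$ and spatial metric $a^2e^{2\zeta}\delta_{ij}$. The Newtonian potentials, in the convention of Ref.~\cite{Xu}, are
\begin{equation}
\Psi=\nu+H\,D(\beta/H),\qquad \Phi=-\zeta-\beta .
\label{pot}
\end{equation}
For wave number $k$ let $x=k\eta$ and $\theta=x\,d/dx$, so that $D=2g\theta$ in the early era. We also need the constants
\begin{equation}
\xi=\frac{\xi_1}{\kappa},\qquad M=2\xi(1+2g)-3g^2,\qquad c_s^2=1+\frac{s(1-2\xi)}{3f},
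\end{equation}
\begin{equation}
p^2=1+\frac{M}{4g^2},\qquad r^2=1+\frac{(8g-1)M}{12gfc_s^2}.
\end{equation}

We give the general solution first and then draw its consequences for the spectrum.

\begin{theorem}
\label{th1}
Let $Y$ and $Z$ satisfy
\begin{equation}
\theta(\theta+2)Z=(p^2-1)Y,\qquad
\left[(\theta+1)^2-p^2+c_s^2x^2\right]Y=\frac{g(8g-1)}{3f}\,x^2Z .
\label{YZ}
\end{equation}
Then
\begin{align}
\zeta&=(D-2g-2\xi)Y+(D+4g)Z,\nonumber\\
\beta&=(g/f)\left[(s+2\xi)Y-(2D+1)Z\right],\nonumber\\
\nu&=2\left[(f-\xi)D+fg+\xi(1+2g)\right]Y,\nonumber\\
y&:=\delta u/u=4f(\xi-g-D)Y
\label{rep}
\end{align}
solve the scalar perturbation equations of the early era. Every solution has this form unless $\xi=0$, $\xi=2+2g$ or $g=1/8$. For $c_s\neq0$ and $p\ne3,5,7,\dots$, a solution with $\zeta\to\zeta_0$ as $x\to0$ is
\begin{align}
Z&=\frac{\zeta_0}{4g}\;{}_2F_3\!\left(\frac{1+r}2,\frac{1-r}2;\,2,\frac{3+p}2,\frac{3-p}2;\,-\frac{c_s^2x^2}{4}\right),\nonumber\\
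Y&=\frac{(8g-1)\zeta_0x^2}{12f(9-p^2)}\;{}_2F_3\!\left(\frac{3+r}2,\frac{3-r}2;\,2,\frac{5+p}2,\frac{5-p}2;\,-\frac{c_s^2x^2}{4}\right).
\label{F23}
\end{align}
\end{theorem}

The proof is in \ref{app:exact}. At small $x$ the four solutions of Eq.~(\ref{YZ}) have exponents $0$, $-2$ and $-1\pm p$. At large $x$ two of them oscillate with speed $c_s$, and the other two behave as $x^{-1\pm r}$.

Now consider the initial condition. Outside the horizon the photon monopole obeys $\Theta_0-\Phi=A_0$, where the constant $A_0$ is the curvature perturbation on slices of uniform photon density. In Eq.~(\ref{F23}), $\delta u\to0$ as $x\to0$, so $\zeta_0$ is the curvature perturbation on slices of uniform $u$. The adiabatic mode, in Weinberg's sense \cite{Weinberg}, is the one in which all components share the same slices. It therefore has $A_0=\zeta_0$. Equations~(\ref{pot}) and (\ref{rep}) then give, at $x\to0$,
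\begin{equation}
\Psi=-\frac{2-\alpha}{2(4+\alpha)}\zeta_0,\qquad \Phi=-\frac{3+\alpha}{4+\alpha}\zeta_0,\qquad
\Theta_0=\frac{\zeta_0}{4+\alpha},\qquad \Theta_0+\Psi=\frac\alpha2\,\Theta_0 .
\label{SW}
\end{equation}
For $\alpha=-1$ the last relation is exactly that of a matter-dominated universe in general relativity.

Reference~\cite{Xu} imposes adiabaticity among photons, baryons and dark matter, but not between them and the vector. Its spectra come from a solution with $A_0\ne0$ and potentials that vanish as $a\to0$, so $\zeta_0=0$. This is an isocurvature mode. The constant solution in Eq.~(\ref{SW}) is listed there as ``homogeneous solution I'' and treated as insignificant. It does not decay, however, and adiabaticity fixes its amplitude to be of the order of $A_0$. The low-$l$ excess was traced in Ref.~\cite{Xu} to the failure of $\Psi$ to cancel part of $\Theta_0$. Equation~(\ref{SW}) restores that cancellation.

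We must still check that the evolution of the potentials at horizon crossing does not bring the excess back. Let $A_{\rm SW}$ be the initial value of $\Theta_0+\Psi$, and define
\begin{equation}
A(\mu)=A_{\rm SW}+\int_0^\infty dx\,e^{i\mu x}\,\partial_x(\Psi+\Phi).
\label{A}
\end{equation}
For a scale-invariant primordial spectrum of amplitude $A_S$, this one function controls both ends of the temperature spectrum (\ref{app:plateau}). On large scales, $1\ll l\ll\eta_0/\eta_*$ with $\eta_*$ the time of recombination, the early era produces a plateau
\begin{equation}
\frac{l(l+1)C_l}{2\pi}\simeq A_S{\cal P},\qquad {\cal P}=\int_0^1d\mu\,|A(\mu)|^2 .
\label{plateau}
\end{equation}
On small scales the compression maxima of $|\Theta_0+\Psi|$ approach, before damping,
\begin{equation}
{\cal A}=R_b|\Psi_\infty|+(1+R_b)^{-1/4}\,|A(1/\sqrt3)| .
\label{env}
\end{equation}
Here $R_b=3\epsilon_b/4\epsilon_\gamma\approx0.6$ at recombination, and $\Psi_\infty$ is the limit of $\Psi$ at large $x$. The isocurvature mode has $A(\mu)=A_0$ and $\Psi_\infty=0$. Its ratio ${\cal A}^2/{\cal P}=(1+R_b)^{-1/2}\approx0.8$ puts the plateau above the acoustic maxima, which accounts for the excess.

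For the adiabatic mode everything is explicit when $M=0$, that is, when
\begin{equation}
\xi_1=\frac{3\alpha^2\kappa}{16(2-\alpha)} .
\label{family}
\end{equation}
This costs no freedom in the expansion history for $-2<\alpha<0$, because rescaling $\xi_1$, $\xi_2$ and $V_1$ together leaves Eq.~(\ref{E}) unchanged. In this range $c_s>1$. With $\zeta_0=1$, Eq.~(\ref{F23}) reduces to
\begin{equation}
Z=\frac1{4g},\qquad Y=Y_\infty\left[1-\frac{2J_1(c_sx)}{c_sx}\right],\qquad Y_\infty=\frac{8g-1}{12fc_s^2}.
\label{bessel}
\end{equation}
The potentials tend to constants inside the horizon, as they would with cold dark matter, although none need be present. Writing $\mu=c_s\sin\phi$, we find
\begin{equation}
A(\mu)=A_{\rm SW}+Y_\infty e^{2i\phi}\left(P_0-2iP_1\tan\phi\right),
\label{Aexp}
\end{equation}
\begin{equation}
{\cal P}=A_{\rm SW}^2+2A_{\rm SW}Y_\infty\left[P_0+\frac{4P_1-2P_0}{3c_s^2}\right]
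+Y_\infty^2\left[P_0^2+4P_1^2\left(c_s\artanh\frac1{c_s}-1\right)\right],
\label{Pexp}
\end{equation}
where
\begin{equation}
A_{\rm SW}=-\frac g{2f},\qquad P_0=4g+g^2+2\xi+\frac{2g^2(s+2\xi)}f,\qquad P_1=6g(c_s^2-1).
\label{P01}
\end{equation}

As an example take $\alpha=-1$, which has the late expansion history of $\Lambda$CDM. Then $\xi_1=2\xi_2=\kappa/16$ and $c_s^2=43/36$. With $z_s=c_sx$,
\begin{equation}
\Psi=-\frac{18}{43}-\frac{7}{43}\frac{J_1(z_s)}{z_s}+\frac{19}{129}J_2(z_s),\qquad
\Phi=-\frac{27}{43}-\frac{10}{129}\frac{J_1(z_s)}{z_s}-\frac{4}{43}J_2(z_s).
\end{equation}
The constants are $A_{\rm SW}=-1/6$, $Y_\infty=4/43$, $P_0=31/24$ and $P_1=7/24$. They give ${\cal P}=0.0165$ and $|A(1/\sqrt3)|=0.125$, and hence
\begin{equation}
{\cal A}^2/{\cal P}\approx8\ \ \text{(adiabatic)},\qquad {\cal A}^2/{\cal P}\approx0.8\ \ \text{(isocurvature)}.
\label{ratio}
\end{equation}
The observed first peak is five to six times higher than the plateau \cite{Planck}. Thus the initial condition changes the ratio by an order of magnitude and reverses the feature on which the exclusion was based.

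Equation~(\ref{ratio}) is not a fit to the data. It compares leading asymptotic terms, and it omits the Doppler term, damping and the integrated Sachs-Wolfe effect of the accelerating epoch. It shows that a different argument is needed to decide the fate of the model.

\section{Exclusion of the FLRW solution for all parameters}
\label{sec:nogo}

We now use only observables that do not depend on the primordial perturbations. The first is the sound horizon of the photon-baryon plasma,
\begin{equation}
r_d=\int_0^{a_d}\frac{c_b\,da}{a^2H},
\end{equation}
where the plasma sound speed $c_b\le1/\sqrt3$ tends to $1/\sqrt3$ as $a\to0$. Radial baryon acoustic oscillations measure $Q:=(r_daH)^2$ with no assumption about curvature. DESI \cite{DESI} finds $1/(Hr_d)=17.641\pm0.193$ at $z_1=0.934$ and $8.632\pm0.101$ at $z_2=2.33$. Treating the two bins as independent gives
\begin{equation}
Q_2-Q_1=(3.51\pm0.34)\times10^{-4}.
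\label{data}
\end{equation}
The second observable is the $1.7$~s interval between GW170817 and its gamma-ray burst \cite{GW}, whose host has $z\approx0.0098$ \cite{Hjorth}.

\begin{theorem}
\label{th2}
Consider a solution of Eqs.~(\ref{fried}) and (\ref{vec}) with real $b_\eta$, arbitrary $\xi_1$, $\xi_2$, $V_1$ and ${\cal K}_0$, and with $\Omega_m\ge0.03$ and $\Omega_r>0$. Assume that
\begin{enumerate}
\item[(i)] $\ddot a>0$ and $|E-1|\le0.02$ on the interval $-0.008\le\ln a\le0$;
\item[(ii)] $r_d$ is finite, $a_d\le1/900$, and $Q_2-Q_1>7.5\times10^{-5}$.
\end{enumerate}
Then $\sigma\neq0$ and $-3/2<\alpha<0$. Moreover, for every value of the integration constant in $b_\eta$:
\begin{enumerate}
\item[(a)] a gravitational wave either cannot propagate through the interval in (i), or is displaced in time relative to light by more than $9\times10^{-12}H_0^{-1}$;
\item[(b)] if $V_1>0$, then $F\to-\infty$ as $a\to0$, so gravitons are ghosts at early times.
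\end{enumerate}
\end{theorem}

The proof is in \ref{app:nogo}. The assumptions leave wide margins. Baryons alone supply $\Omega_m\ge0.03$, the standard drag epoch is $1/a_d\approx1060$, and Eq.~(\ref{data}) exceeds the threshold in (ii) by eight standard deviations. For $H_0\le80\ {\rm km/s/Mpc}$, the displacement in (a) is more than $3\times10^6$~s. This is six orders of magnitude larger than the observed interval, so the solution is excluded.

The reason can be read from Eq.~(\ref{cT}). There are two ways to make $c_T=1$. One is $\xi_1=0$, which means $\alpha=-2$. The universe then expands like a radiation era until acceleration begins, and its sound horizon is far too small. The other is to tune $u\approx0$ today. But acceleration makes $w$ strictly convex in a suitable time variable, so $u$ cannot stay near zero along the whole path of the wave.

Part (b) is an independent failure of the case $V_1>0$, and it is not confined to very high energies. With $\Omega_V$ and $\Omega_K$ neglected, the ghost is present whenever
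\begin{equation}
a<(s/f)^{1/2g}\,(\Omega_r/\Omega_\alpha)^{1/2s}.
\label{ghost}
\end{equation}
For $\alpha=-1$, $\Omega_\alpha=0.3$ and $\Omega_r=9\times10^{-5}$, this covers all $z\gtrsim7500$. It applies in particular to the backgrounds in Eq.~(\ref{family}) with $V_1>0$. Those serve to test the CMB argument and are not viable models.

\section{Conclusions}
\label{sec:conc}

First, the early-era scalar perturbations of the bumblebee cosmology are exactly solvable. The solution identifies the low-multipole excess of Ref.~\cite{Xu} as a property of an isocurvature mode. The adiabatic mode has potentials of ordinary size and the usual Sachs-Wolfe cancellation.

Second, the model is nevertheless excluded. Theorem~\ref{th2} extends the verdict of Ref.~\cite{Xu} from flat space, sample couplings and one initial condition to all couplings, curvatures and primordial perturbations, and to both signs of the mass term.

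We have not computed the full adiabatic spectrum. Section~\ref{sec:cmb} also relies on linear theory, which the zero-speed mode may limit \cite{DH}. The exclusion needs neither of these. It does assume that Eq.~(\ref{vec}) holds throughout the history and that gravitational waves travel on the cosmological background. Histories joined to the $b_\eta=0$ branch, other potentials and the extended action of Ref.~\cite{DEHN} are not covered.

\appendix

\section{Linear perturbation equations}
\label{app:eqs}

Where $b_\eta\ne0$, a time shift removes the scalar perturbation of $B_i$. Then $B_\mu=\sqrt{u/\sigma}\,n_\mu$, with $n_\mu$ the unit normal to the slices. Let $N$, $h_{ij}$ and $K_{ij}$ be the lapse, spatial metric and extrinsic curvature, and let $J^\mu=Kn^\mu-n^\nu\nabla_\nu n^\mu$. The identities
\[
R={}^{(3)}\!R+K_{ij}K^{ij}-K^2+2\nabla_\mu J^\mu,\qquad
R_{\mu\nu}n^\mu n^\nu=K^2-K_{ij}K^{ij}-\nabla_\mu J^\mu
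\]
and one integration by parts turn Eq.~(\ref{action}) into
\begin{equation}
S=\frac1{2\kappa}\int dt\,d^3x\,N\sqrt h\left[G\,{}^{(3)}\!R+F(K_{ij}K^{ij}-K^2)+J^\mu\partial_\mu u+\frac\kappa\sigma u\,\partial^iW\partial_iW+2\lambda u\right].
\label{adm}
\end{equation}
Here $W$ is the perturbation of $\ln(N\sqrt{|u|})$, so $W=\nu+y/2$ at linear order.

Put $\chi=D\zeta-\nu$ and $q=k^2/(aH)^2$. Then $\delta K=H(3\chi+q\beta)$ and ${}^{(3)}\!R=4qH^2\zeta$. Varying the lapse, the shift and the traceless part of $h_{ij}$ at fixed $u$ gives
\begin{align}
&q\left[4G\zeta-\delta u+\frac{2\kappa}{\sigma}uW+(4F-Du)\beta\right]+3(4F-Du)\chi\nonumber\\
&\qquad-3(D\delta u-\nu Du)+\left(\frac{2\lambda}{H^2}-6f\right)\delta u=\frac{2\kappa\,\delta\epsilon}{H^2},
\label{e1}\\
&D\delta u-\nu Du+(1-4g)\delta u-4F\chi=-\frac{2\kappa(\epsilon+P)v}{H},
\label{e2}\\
&G(\nu+\zeta)-g\,\delta u+\frac Ha D\!\left(\frac{aF\beta}H\right)=-\kappa\pi .
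\label{e3}
\end{align}
The fluid has pressure $P$, velocity potential $v$ and anisotropic stress potential $\pi$. The spatial vector equation is $\nabla^\mu B_{\mu i}=-\xi B^\mu R_{\mu i}$. Since $n^\mu R_{\mu i}=-2H\partial_i\chi$, it reads
\begin{equation}
DW+\left(1+\frac{Du}{2u}\right)W=-2\xi\chi .
\label{e4}
\end{equation}
The spatial trace equation and the temporal vector equation follow from these by the contracted Bianchi identities wherever $\dot u\neq0$.

At $q=0$, with matter fully included, Eqs.~(\ref{e1})--(\ref{e4}) are solved by
\begin{equation}
\nu=\delta u=\delta\epsilon=v=\pi=0,\qquad \zeta=\zeta_0,\qquad \beta=-\frac{\zeta_0H}{aF}\int_0^t aG\,dt .
\end{equation}
This is the adiabatic mode. In the Newtonian gauge it has $\Theta_0=-\beta$. In the early era $\beta=-\zeta_0/4f$, which reproduces Eq.~(\ref{SW}).

\section{Exact solutions in the early era}
\label{app:exact}

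Dropping the quantities in Eq.~(\ref{small}), we have $F=-fu$, $G=-gu$, $Du=-2fu$ and $D\ln H=-(1+2g)$. Equations~(\ref{e4}), (\ref{e2}), (\ref{e3}) and (\ref{e1}) become, in this order,
\begin{align}
(D+g)W+2\xi\chi&=0,\label{s1}\\
(D-1-2g)y+2f\nu+4f\chi&=0,\label{s2}\\
f(D+4g)\beta+g(\nu+\zeta+y)&=0,\label{s3}\\
q\left[4g\zeta+y-2(\kappa/\sigma)W+2f\beta\right]&=6f\chi-3(1+2g)y .\label{s4}
\end{align}
Equation~(\ref{s2}) was used to remove $Dy$ from the last one. Equation~(\ref{s4}) fixes $\chi$ algebraically, so this is a first-order system for the four variables $(\zeta,\beta,y,W)$.

Insert Eq.~(\ref{rep}), and write $L=D(D+4g)$. Using $f=1-g$, $s=1-2g$ and $\kappa\xi/\sigma=s$, direct expansion gives
\begin{align}
W&=-2\xi(D-2-g)Y,\label{i1}\\
\chi&=(D+g)(D-2-g)Y+(LZ-MY),\label{i2}\\
f(D+4g)\beta+g(\nu+\zeta+y)&=-2g(LZ-MY),\label{i3}\\
4g\zeta+y-2(\kappa/\sigma)W+2f\beta&=-6fc_s^2Y+2g(8g-1)Z .\label{i4}
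\end{align}
By Eq.~(\ref{i3}), Eq.~(\ref{s3}) is equivalent to $LZ=MY$. Given this, Eqs.~(\ref{s1}) and (\ref{s2}) hold identically, and the right side of Eq.~(\ref{s4}) equals $6f(L-M)Y$. So Eq.~(\ref{s4}) becomes
\[
(L-M+c_s^2q)Y=\frac{g(8g-1)}{3f}\,qZ .
\]
With $L=4g^2\theta(\theta+2)$ and $q=4g^2x^2$, the two conditions are Eq.~(\ref{YZ}).

For completeness of the solution, note that $y/4f-W/2\xi=(\xi-2-2g)Y$. Thus $y$ and $W$ determine $Y$ and $DY$ if $\xi\ne0,\,2+2g$. Then $\zeta$ and $\beta$ determine $(D+4g)Z$ and $(2D+1)Z$, hence $Z$ and $DZ$ if $g\neq1/8$. The map between the two four-dimensional solution spaces is therefore a bijection.

Eliminating $Y$ for $M\neq0$ yields
\begin{equation}
\theta(\theta+2)\left[(\theta+1)^2-p^2\right]Z=-c_s^2x^2\left[(\theta+1)^2-r^2\right]Z,
\end{equation}
which is the ${}_2F_3$ equation in the variable $-c_s^2x^2/4$. For any $M$, put $Z=\sum Z_jx^{2j}$ and $Y=\sum Y_jx^{2j}$ with $Z_0=\zeta_0/4g$ and $Y_0=0$. Equation~(\ref{YZ}) gives
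\[
4j(j+1)Z_j=(p^2-1)Y_j,\qquad
\left[(2j+3)^2-p^2\right]Y_{j+1}=\frac{g(8g-1)}{3f}Z_j-c_s^2Y_j .
\]
Hence $Y_1=(8g-1)\zeta_0/[12f(9-p^2)]$ and, with $\rho_j=-c_s^2[(2j+1)^2-r^2]/[(2j+3)^2-p^2]$,
\[
Z_{j+1}=\frac{\rho_jZ_j}{4(j+1)(j+2)}\quad(j\ge0),\qquad
Y_{j+1}=\frac{\rho_jY_j}{4j(j+1)}\quad(j\ge1).
\]
These are the entire series in Eq.~(\ref{F23}). This proves Theorem~\ref{th1}. At $M=0$ we have $p=r=1$, and the series sum to Eq.~(\ref{bessel}).

\section{The plateau and the acoustic amplitude}
\label{app:plateau}

We use the standard large-$l$ and tight-coupling approximations \cite{SZ,HS}. For $k\eta_*\ll1$ the line-of-sight integral is
\[
\Theta_l=A_{\rm SW}\,j_l(X)+\int dx\,\partial_x(\Psi+\Phi)\,j_l(X-x),\qquad X=k\eta_0 .
\]
For $X>l\gg1$ and $x\ll l$, we have $j_l(X-x)\simeq\cos(\varphi_l-\mu x)/(X\sqrt\mu)$. Here $\mu=\sqrt{1-l^2/X^2}$, and $\varphi_l(X)$ is a rapidly varying phase. Averaging over that phase gives $\Theta_l^2\simeq|A(\mu)|^2/(2X^2\mu)$. Now $C_l=4\pi A_S\int\Theta_l^2\,dX/X$ and $dX/X^3=\mu\,d\mu/l^2$, which gives Eq.~(\ref{plateau}).

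Short modes enter the horizon while $R_b\ll1$, when
\[
\left(\partial_x^2+\tfrac13\right)(\Theta_0-\Phi)=-\tfrac13(\Psi+\Phi).
\]
Solving with the Green function and integrating by parts gives
\[
\Theta_0+\Psi=A_{\rm SW}\cos\frac{x}{\sqrt3}+\int_0^xdx'\,\cos\frac{x-x'}{\sqrt3}\;\partial_{x'}(\Psi+\Phi).
\]
At large $x$ this oscillates with amplitude $|A(1/\sqrt3)|$. The later slow growth of $R_b$ multiplies the amplitude by $(1+R_b)^{-1/4}$ and moves the zero point to $-R_b\Psi_\infty$ \cite{HS}. This is Eq.~(\ref{env}).

For $M=0$, Eqs.~(\ref{pot}) and (\ref{rep}) give
\[
\Psi+\Phi=-\frac{2-g}{2f}+P_0Y+P_1\theta Y,\qquad \theta Y=2Y_\infty J_2(c_sx),
\]
with $P_0$ and $P_1$ as in Eq.~(\ref{P01}). For $\mu=c_s\sin\phi<c_s$, the Laplace transforms of $J_2$ give
\[
\int_0^\infty\frac{J_2(c_sx)}{x}e^{i\mu x}dx=\frac{e^{2i\phi}}2,\qquad
\int_0^\infty J_2(c_sx)\,e^{i\mu x}dx=\frac{e^{2i\phi}}{c_s\cos\phi}.
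\]
Equation~(\ref{Aexp}) follows after one integration by parts. Since $c_s>1$, it holds for all $0\le\mu\le1$. Over this range $\sin^2\phi$ averages to $1/(3c_s^2)$ and $\tan^2\phi$ averages to $c_s\artanh(1/c_s)-1$. This gives Eq.~(\ref{Pexp}).

\section{Proof of the exclusion}
\label{app:nogo}

Write $a_i=1/(1+z_i)$, so that $a_2<a_1$.

\emph{Step 1: the signs.} Since $Q_2>Q_1$, the universe decelerates somewhere between $a_2$ and $a_1$. By (i) it accelerates today.

Suppose $\sigma=0$. If $\xi_2\ne0$, Eq.~(\ref{vec}) makes $H^2+{\cal K}_0/a^2$ constant, and hence $\ddot a/a$ constant. If $\xi_2=0$, it forces $V_1=0$, and we have general relativity with $\ddot a<0$. Neither case allows the sign change, so $\sigma\ne0$.

The quantity $U=H^2+{\cal K}_0/a^2$ then obeys
\[
DU=\tfrac43\lambda+(\alpha-2)U,\qquad \ddot a/a=\tfrac23\lambda+\tfrac12\alpha U .
\]
So $U$ and $\ddot a/a$ are monotonic, and $\ddot a/a$ must increase with $a$. The universe therefore decelerates for all $a<a_2$ and extends back to $a=0$. If $\alpha\ge0$, then $\dot a^2=a^2U-{\cal K}_0$ is bounded as $a\to0$ and $r_d$ diverges. Hence $\alpha<0$. Finally, $\ddot a/a=H_0^2(\Omega_V+\alpha\Omega_\alpha a^{\alpha-2}/2)$ is increasing and is positive today. Thus $\Omega_\alpha>0$ and $\Omega_V>0$.

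\emph{Step 2: the range of $\alpha$.} Write $Q=q_Va^2+q_K+q_\alpha a^\alpha$ with $q_V,q_\alpha>0$, and suppose $\alpha\le-3/2$. From $Q_2>Q_1$ we have $q_V(a_1^2-a_2^2)<q_\alpha(a_2^\alpha-a_1^\alpha)$. Also $a_1^2/(a_1^2-a_2^2)<1.51$ and $a_d/a_2\le0.0037$. Using $Q_1>0$, we find for $a\le a_d$
\[
Q>q_\alpha(a^\alpha-a_1^\alpha)-q_Va_1^2>q_\alpha(a^\alpha-1.51\,a_2^\alpha)>0.999\,q_\alpha a^\alpha .
\]
The curvature term has dropped out. The definition of $r_d$ says that $1=\int_0^{a_d}c_b\,Q^{-1/2}\,d\ln a$, so $0.999\,q_\alpha\le4a_d^{|\alpha|}/(3\alpha^2)$. Therefore
\begin{equation}
Q_2-Q_1<q_\alpha(a_2^\alpha-a_1^\alpha)\le\frac{4}{2.997\,\alpha^2}\left(\frac{a_d}{a_2}\right)^{|\alpha|}\left[1-\left(\frac{a_2}{a_1}\right)^{|\alpha|}\right].
\end{equation}
The right side decreases with $|\alpha|$ and is below $7.5\times10^{-5}$ at $|\alpha|=3/2$. This contradicts (ii). Hence $-3/2<\alpha<0$, which means $s>1/4$ and $0<g<f$.

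\emph{Step 3: the arrival time.} Define $\tau$ by $D\tau=2a^{\alpha-1}E^{-3}$. Equation~(\ref{w}) becomes $dw/d\tau=a^2\Sigma$, and
\begin{equation}
D(a^2\Sigma)=\frac{2a\ddot a}{H_0^2}+\frac{\Omega_m}{a}+\frac{2\Omega_r}{a^2}.
\end{equation}
On the interval in (i) the right side exceeds $0.03$, and $1.88<D\tau<2.17$. So $d^2w/d\tau^2>m:=0.03/2.17$ on a $\tau$-interval of length $T>1.88\times0.008$.

The function $w$ has one sign, because $b_\eta$ is real. Suppose $|w|<\delta$ on a subinterval of length $\ell$. The second difference of $w$ at its two ends and its midpoint is then at most $2\delta$. By convexity it is at least $m\ell^2/4$. For $\delta=mT^2/128$ this gives $\ell\le T/4$. A convex function of one sign satisfies $|w|<\delta$ on at most two intervals. Hence $|w|\ge\delta$ on a set of $\tau$-length at least $T/2$.

On that set $|u|>0.97\,\delta>2.3\times10^{-8}$. Its duration in conformal time exceeds $T/(2\times2.17\times1.02\,H_0)>3.3\times10^{-3}H_0^{-1}$.

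A wave can propagate only if $c_T^2>0$. By continuity, $u$ then stays in one of three ranges along its whole path:
\begin{enumerate}
\item $u\le0$, where $c_T\le1$;
\item $0\le u<1/f$, where $c_T\ge1$;
\item $u>1/g$, where $c_T^2<g/f<3/5$.
\end{enumerate}
In each range $c_T-1$ has a fixed sign, so delays cannot cancel. In the first two, $|c_T-1|$ increases with $|u|$ and equals $s|u|/2$ to first order. Thus in all three cases $|c_T-1|>2.8\times10^{-9}$ on the set above. It follows that
\[
\left|\int(c_T-1)\,d\eta\right|>9\times10^{-12}H_0^{-1},
\]
which proves (a).

\emph{Step 4: the ghost.} If $V_1>0$, then $\Omega_V>0$ and Eq.~(\ref{E}) give $\sigma>0$, so $w\ge0$. Since $\alpha>-2$, radiation dominates $\Sigma$ at small $a$ and makes it negative. By Eq.~(\ref{w}), $w$ then increases strictly toward the past, and so $w_0>0$. Hence $u\sim w_0\sqrt{\Omega_\alpha}\,a^{-2f}\to\infty$ and $F\to-\infty$. This proves (b).

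To obtain Eq.~(\ref{ghost}), neglect $\Omega_V$ and $\Omega_K$ and put $a_r=(\Omega_r/\Omega_\alpha)^{1/2s}$. Equation~(\ref{fried}) gives $D(a^{2f}F)\ge2fa_r^{2s}a^{2g}$. Integrating from $a$ to $a_r$ and using $F(a_r)\le1$, we get
\[
a^{2f}F\le a_r^{2f}\left\{1-(f/g)\left[1-(a/a_r)^{2g}\right]\right\}.
\]
The right side is negative when $(a/a_r)^{2g}<s/f$.

\section{Checking the exact solution against known limits}
\label{app:check}

In our notation, the nonzero scalar speed of Ref.~\cite{DH} is $c^2=1+(2\xi-1)su/3F$. It tends to $c_s^2$ as $|u|\to\infty$. The two non-oscillating solutions $x^{-1\pm r}$ are the zero-speed mode of that work.

At $x\to0$, Theorem~\ref{th1} gives four power laws $a^n$:
\begin{center}
\begin{tabular}{ccc}
\hline
Solution in Ref.~\cite{Xu} & $n$ & $\Psi/\Phi$\\
\hline
I & $0$ & $(2-\alpha)/[2(3+\alpha)]$\\
II, III & $\alpha/2\pm2gp$ & $-(1\pm2gp)$\\
IV & $\alpha$ & $-(2+\alpha)/2$\\
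\hline
\end{tabular}
\end{center}
Here $2gp=\sqrt{\alpha^2/16+(2-\alpha)\xi}$. All four ratios agree with the coefficients that Ref.~\cite{Xu} obtained independently in the Newtonian gauge. The exponents of solutions II and III are printed there with $\alpha^2/4$ under the root. This appears to be a misprint, since the accompanying coefficients contain the root found here.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim et al.\ (Planck), Astron. Astrophys. 641 (2020) A6.
\bibitem{HN} R.~W. Hellings, K.~Nordtvedt, Phys. Rev. D 7 (1973) 3593.
\bibitem{Kostelecky} V.~A. Kosteleck\'y, Phys. Rev. D 69 (2004) 105009.
\bibitem{Xu} R.~Xu, D.~Xu, L.~Andersson, P.~Amaro Seoane, L.~Shao, Bumblebee cosmology: The FLRW solution and the CMB temperature anisotropy, arXiv:2504.10297.
\bibitem{Zhu} X.~Zhu, R.~Xu, D.~Xu, Bumblebee cosmology: Tests using distance- and time-redshift probes, arXiv:2411.18559.
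\bibitem{DH} A.~De Felice, A.~Hell, JHEP 07 (2025) 228, arXiv:2503.07454.
\bibitem{DEHN} A.~De Felice, S.~Enomoto, N.~Hiroshima, A.~Naruko, Evading cosmological strong coupling in non-minimally coupled vector gravity, arXiv:2607.11125.
\bibitem{Bruck} C.~van de Bruck, M.~A. Gorji, N.~A. Nilsson, M.~C. Pookkillath, M.~Yamaguchi, JCAP 07 (2026) 043, arXiv:2509.11647.
\bibitem{Lai} X.-B. Lai, Y.-Q. Dong, Y.-Z. Fan, Y.-X. Liu, Stability analysis of cosmological perturbations in the bumblebee model, arXiv:2509.13958.
\bibitem{Nilsson} N.~A. Nilsson, Bumblebee gravity -- lessons from perturbation theory, arXiv:2510.13135.
\bibitem{Lai2} X.-B. Lai, Y.-Z. Fan, Y.-Q. Dong, Y.-X. Liu, Cosmological perturbations and gravitational waves in the general Einstein-vector theory, arXiv:2602.12536.
\bibitem{Baker} T.~Baker et al., Phys. Rev. Lett. 119 (2017) 251301.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. D 67 (2003) 123504.
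\bibitem{DESI} M.~Abdul Karim et al.\ (DESI), Phys. Rev. D 112 (2025) 083515, arXiv:2503.14738.
\bibitem{GW} B.~P. Abbott et al., Astrophys. J. Lett. 848 (2017) L13.
\bibitem{Hjorth} J.~Hjorth et al., Astrophys. J. Lett. 848 (2017) L31.
\bibitem{SZ} U.~Seljak, M.~Zaldarriaga, Astrophys. J. 469 (1996) 437.
\bibitem{HS} W.~Hu, N.~Sugiyama, Astrophys. J. 444 (1995) 489.
\end{thebibliography}

\end{document}
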